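\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\title{A Short Proof of the Semi-Online Prophet Inequality\\ for Threshold Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{threshold testing}, each of $n$ i.i.d.\ values is compared once with a threshold, and one value must then be chosen on the basis of the $n$ answers. Hoefer and Schewior proved that adaptive thresholds secure a $0.869-o(1)$ fraction of the expected maximum. Their proof, like the later one by Harb for the ratio $0.89$, relies on numerical computation.

We give a short proof that can be checked by hand. It yields the ratio $0.87\,(1-1/n)^2$ for every~$n$. The idea is to let the first positive test occur at a uniformly random position. The algorithm can then be compared with the maximum separately for each position, and all positions lead to the same elementary inequality in one variable. The only numerical input is $0.775<\e^{-1/4}<0.78$.
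\end{abstract}

\section{Introduction}

Suppose a laboratory has to pick one of $n$ specimens, whose qualities $X_1,\dots,X_n$ are independent draws from a known distribution. Every specimen undergoes a single pass/fail trial. The laboratory sets the difficulty of each trial, possibly in light of earlier results, and makes its choice once all trials are over. How close can it get to a prophet who knows the qualities and takes the best one?

If each specimen had to be accepted or rejected on the spot, this would be the i.i.d.\ gambler's problem, in which the optimal fraction of the prophet's expected value is about $0.745$~\cite{HillK82,CorreaFHOV21}. Hoefer and Schewior~\cite{HoeferS23} introduced the version with a deferred choice under the name \emph{threshold testing}. Their main theorem is a \emph{semi-online prophet inequality}: for continuous distributions, an efficient algorithm obtains a fraction of $0.869-o(1)$. The purpose of this paper is to give a simpler proof of that theorem.

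\subsection{Techniques and Contribution}

The algorithm in~\cite{HoeferS23} moves through three thresholds, which are exceeded with probabilities of about $2.035/n$, $0.506/n$, and $0.057/n$. Its analysis determines the distribution of the number of positive tests from nested geometric sums. This gives formulas for the ratio on four intervals, which are minimized with solver software. The result is $0.86933\ldots$, so there is almost no room for coarser estimates.

We use a different algorithm, designed around a decomposition of the prophet. If a single value stays below $t$ with probability $\e^{-r}$, then the maximum reaches $t$ with probability
\[
    1-\e^{-nr}=\frac1n\int_0^n\varphi(sr)\,ds,
    \qquad\text{where}\qquad
    \varphi(y)=1-\e^{-y}+y\e^{-y}.
\]
This is a uniform average over $s$. To match it, we choose the initial thresholds so that the number $K$ of variables remaining after the first positive test is uniform as well. It then suffices to show that, given $K=k$, the algorithm reaches $t$ with probability about $0.87\,\varphi(kr)$ or more.

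The remaining $k$ variables are tested with two thresholds, which are exceeded with probabilities of roughly $1/(4k)$ and $1/(16k)$. Because of this scaling, the required estimate involves only the product $y=kr$. It follows from concavity and a single tangent line. We never compute the distribution of the number of positive tests, and we need neither a limit nor numerical optimization. The resulting ratio is $0.87\,(1-1/n)^2$. The price is that the algorithm may use up to $n$ distinct thresholds instead of three.

\subsection{Further Related Work}

Several of our ingredients come from Hoefer and Schewior~\cite{HoeferS23}: testing quantiles, raising the threshold after a positive test, and arguing by stochastic dominance. Our second phase is their two-threshold rule with different parameters. They remark, as a check on their formulas, that this rule loses nothing against the prophet at its two thresholds. We reprove this fact as Eq.~\eqref{eq:exact} and use it in place of the formulas.

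Harb~\cite{Harb25} raised the ratio to $0.89$ by letting thresholds decrease over time. His analysis discretizes time and evaluates the strategy with a dynamic program. Our first phase shares the idea of decreasing thresholds, and our logarithmic scale for quantiles also appears in his Poissonization framework. We do not recover his larger constant.

The probabilities $1/n,1/(n-1),\dots,1$ in our first phase are the standard way to draw a uniform index in one pass~\cite[Section~3.4.2]{Knuth97}. What we add is to combine them with the above decomposition and with thresholds scaled to the remaining horizon. The proof uses no result from these works as a black box.

\section{Preliminaries}

Boxes $1,\dots,n$ hold independent non-negative values $X_1,\dots,X_n$ with finite mean and a common, known, continuous CDF $F$. An algorithm visits the boxes in order. At box $i$ it names a threshold $t_i$, which may depend on earlier answers, and is told only whether $X_i\ge t_i$ (a \emph{positive} test) or not (a \emph{negative} test). After the last test it selects a box $\sigma$. It is \emph{$c$-competitive} if $\mathbb{E}[X_\sigma]\ge c\cdot\mathbb{E}[\max_i X_i]$. As in~\cite{HoeferS23}, the algorithm has access to the quantiles of $F$.

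\subparagraph{Ranks and Levels.}
The \emph{rank} of box $i$ is $R_i=-\ln F(X_i)$, so small ranks correspond to large values. Since $F(X_i)$ is uniform on $[0,1]$, the ranks are independent with $\Pr[R_i\le r]=1-\e^{-r}$. For every $t\ge0$, the events $X_i\ge t$ and $R_i\le-\ln F(t)$ agree up to a null set. A test at \emph{level} $\ell\in(0,\infty]$ uses a threshold $t$ with $F(t)=\e^{-\ell}$, where $t=0$ for $\ell=\infty$. Ignoring null sets, it is positive exactly when $R_i\le\ell$.

\begin{observation}\label{obs:concave}
    Condition on the outcomes of all tests of a deterministic algorithm, and suppose that box $i$ was positive at level $\ell<\infty$. Then the conditional probability of $R_i\le r$ is concave in $r\ge0$ and at least $\min\{1,r/\ell\}$.
\end{observation}

\begin{proof}
    The outcomes determine all levels, so the condition confines each rank to a fixed interval. By independence, the probability equals $\Pr[R_i\le r\mid R_i\le\ell]=\min\{1,(1-\e^{-r})/(1-\e^{-\ell})\}$. This function is concave, and hence lies above its chord on $[0,\ell]$.
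\end{proof}

\section{Adaptive Testing}

The following statement implies the main theorem of Hoefer and Schewior~\cite[Theorem~1]{HoeferS23}.

\begin{theorem}\label{thm:main}
    For every $n\ge1$ and every continuous distribution, threshold testing admits an efficient deterministic algorithm with competitive ratio $0.87\,(1-1/n)^2$.
\end{theorem}

\begin{proof}
The algorithm has two phases.
\begin{description}
    \item[Phase 1.] For $i=1,2,\dots$, test box $i$ at level $\ln\bigl(1+\frac1{n-i}\bigr)$, read as $\infty$ for $i=n$, until a test is positive. Call that box the \emph{reserve}, and let $K$ be the number of boxes after it.
    \item[Phase 2.] Test these $K$ boxes at level $\frac1{4K}$ until one is positive, and at level $\frac1{16K}$ from then on.
\end{description}
At the end, select the last box with a positive test. The algorithm is efficient, as it evaluates one explicit quantile per box.

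A test of box $i$ in Phase~1 is positive with probability $\frac1{n-i+1}$. Box $i$ therefore becomes the reserve with probability $\frac{n-1}{n}\cdot\frac{n-2}{n-1}\cdots\frac{n-i+1}{n-i+2}\cdot\frac1{n-i+1}=\frac1n$, so $K$ is uniform on $\{0,\dots,n-1\}$. For $1\le k\le n-1$, let $B_k(y)=\Pr[R_\sigma\le y/k\mid K=k]$. We will show that
\begin{equation}\label{eq:main}
    B_k(y)\ge 0.87\,\varphi(y)\quad\text{for all }y\ge0,
    \qquad\text{where }\varphi(y)=1-\e^{-y}+y\e^{-y},
\end{equation}
and then average over $k$.

\subparagraph{A Fixed Reserve.}
Condition on $K=k$. This event depends only on the first $n-k$ boxes. Thus, with probability $1-\e^{-y}$, some box of Phase~2 has rank at most $y/k$. Let $J(y)$ be the probability that such a box is \emph{selected}. The function $J$ is non-decreasing. It is also concave, by summing Observation~\ref{obs:concave} over the outcomes with a positive test in Phase~2. Moreover,
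\begin{equation}\label{eq:exact}
    J(y)=1-\e^{-y}\qquad\text{for }y\in\bigl\{0,\tfrac1{16},\tfrac14\bigr\}.
\end{equation}
Indeed, let $y\in\{\frac1{16},\frac14\}$, and consider the first box of Phase~2 with rank at most $y/k$, if there is one. It is tested at a level of at least $y/k$, so it is positive. All later levels are at most $y/k$, so the selected box has rank at most $y/k$.

With probability $\e^{-1/4}$, all tests of Phase~2 are negative and the reserve is selected. Its level was $\ln(1+1/k)\le1/k$, so Observation~\ref{obs:concave} gives
\begin{equation}\label{eq:split}
    B_k(y)\ge J(y)+\e^{-1/4}\min\{1,y\}.
\end{equation}
We deduce~\eqref{eq:main} using $0.775<\e^{-1/4}<0.78$, which also implies $\e^{-1/2}>0.6$ and $\e^{-2}<0.14$.

\begin{description}
    \item[Case 1: $y\le\frac14$.]
    Let $[a,b]$ be either $[0,\frac1{16}]$ or $[\frac1{16},\frac14]$. The function
    \[
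        J(y)-(1-\e^{-y})+\tfrac12(y-a)(b-y)
    \]
    is concave, since the part added to $J$ has second derivative $\e^{-y}-1\le0$. By~\eqref{eq:exact} it vanishes at $a$ and $b$, so it is non-negative on $[a,b]$. The product $(y-a)(b-y)$ equals $\frac y{16}-y^2$ for the first interval and $\frac y{16}-(y-\frac18)^2$ for the second. Hence $J(y)\ge1-\e^{-y}-\frac y{32}$ on both. Now~\eqref{eq:split} and $y\ge1-\e^{-y}\ge y\e^{-y}$ yield
    \[
        B_k(y)\ge 1-\e^{-y}+0.74\,y\ge1.74\,(1-\e^{-y})\ge0.87\,\varphi(y).
    \]

    \item[Case 2: $\frac14\le y\le1$.]
    Here $J(y)\ge J(\frac14)=1-\e^{-1/4}$, so~\eqref{eq:split} gives $B_k(y)\ge1-0.78\,(1-y)$. The tangent to $\e^{-y}$ at $y=\frac12$ shows that $0.87\,\e^{-y}\ge0.87\,\e^{-1/2}(\frac32-y)\ge0.78-0.52\,y$. Since $\varphi(y)=1-(1-y)\e^{-y}$, we get
    \[
        B_k(y)-0.87\,\varphi(y)\ge0.13-(1-y)(0.78-0.87\,\e^{-y})\ge0.13-0.52\,y(1-y)\ge0.
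    \]

    \item[Case 3: $y\ge1$.]
    Again $J(y)\ge1-\e^{-1/4}$, so~\eqref{eq:split} gives $B_k(y)=1$. As $\varphi'(y)=(2-y)\e^{-y}$, we have $\varphi(y)\le\varphi(2)=1+\e^{-2}<1.14<1/0.87$.
\end{description}

\subparagraph{Averaging.}
Fix $r\ge0$. For every $s\in[k-1,k]$, monotonicity of $B_k$ and~\eqref{eq:main} imply
\[
    \Pr[R_\sigma\le r\mid K=k]=B_k(kr)\ge B_k(sr)\ge0.87\,\varphi(sr).
\]
Integrate over $s\in[k-1,k]$ and sum over $k=1,\dots,n-1$ with weights $\Pr[K=k]=1/n$. Since $\varphi(sr)$ is the derivative of $s(1-\e^{-sr})$ with respect to $s$, we obtain
\[
    \Pr[R_\sigma\le r]\ge\frac{0.87}{n}\int_0^{n-1}\varphi(sr)\,ds
    =0.87\Bigl(1-\frac1n\Bigr)\bigl(1-\e^{-(n-1)r}\bigr)
    \ge0.87\Bigl(1-\frac1n\Bigr)^2\bigl(1-\e^{-nr}\bigr),
\]
where the last step uses concavity of $x\mapsto1-\e^{-x}$. For $r=-\ln F(t)$, this reads
\[
    \Pr[X_\sigma\ge t]\ge0.87\,(1-1/n)^2\cdot\Pr[\max\nolimits_i X_i\ge t].
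\]
The inequality also holds if $F(t)=0$, because its left-hand side is then $1$. Integrating over $t\ge0$ proves the theorem.
\end{proof}

\section{Conclusion}

Placing the first positive test at a uniformly random position reduces the semi-online prophet inequality of Hoefer and Schewior to the single estimate~\eqref{eq:main}. Besides removing the computer from the proof, this makes the dependence on $n$ explicit.

We chose the constants to keep the arithmetic easy. No choice of a second phase can raise the constant in~\eqref{eq:main} above $1/\varphi(2)=1/(1+\e^{-2})\approx0.881$, since its left-hand side is a probability. It would be interesting to know whether a different decomposition of the prophet gives an equally short proof of Harb's ratio of $0.89$, or even leads to the optimal ratio.

\end{document}
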